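\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Persuading with a Chord:\\ A Short Proof that Interval Policies Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender privately learns about a product and wants it adopted early. Arieli, Babichenko, Shaiderman and Shi showed that if her learning preserves the Blackwell order, then some optimal policy recommends adoption on an interval of beliefs in each period. We give a self-contained proof of about one page. It uses a single inequality, about the maximum of a convex function and a line, and it obtains the form of the policy and the existence of an optimum in the same induction. The same maximum gives a short proof of their result on greedy policies for random walks, now for every initial distribution.
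\end{abstract}

\section{Introduction}

A party who wants to persuade often has to start before she knows the truth herself. Think of a manufacturer who runs a long field test of a new product. Each month she sees new results and may recommend the product, and buyers follow the recommendation only if it is favorable enough on average. She can therefore pool good results with mediocre ones. But good results used for pooling today are not available tomorrow. At which beliefs should she recommend now, and at which should she wait?

\citet{ABSS24}, henceforth ABSS, answer this question when the sender's learning preserves the Blackwell order. Their main theorem states that she can restrict herself to \emph{interval policies}, which recommend adoption at intermediate beliefs and save the extreme ones for later.\footnote{Statement numbers and comparisons of proofs refer to the arXiv text of July 2024. A revised version appeared as \citet{ABSS25}.}

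\paragraph{Our contribution}
We give a shorter proof of this theorem. It covers finite and infinite horizons, arbitrary belief distributions, and randomized history-dependent policies.

ABSS replace a given policy by an interval policy, one period at a time. They construct interval measures (their Lemma 5), prove by integrating distribution functions that these are Blackwell minimal (Lemma 6), pass to complements (Lemma 7), and carry the given policy over by a mean-preserving kernel. This is done after restricting attention to binding incentive constraints. A separate argument, on the convergence of the measures generated by a sequence of interval policies, shows that an optimum exists (their Proposition 2).

We keep their forward induction and their way of sliding a window of quantiles. The rest is replaced by inequality \eqref{eq:key} below, which bounds a rival policy using the maximum of a convex function and a line. One choice of line shows that the required interval exists. Another choice, a chord, shows that stopping on this interval does no harm later. Our test functions are nondecreasing, so slack constraints need no treatment. We compare with a whole maximizing sequence at once, so no limit of measures or of policies is taken. The only tools are Jensen's inequality, the intermediate value theorem, and a convergent subsequence of stopping probabilities.

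Section \ref{sec:walk}, which is independent of Section \ref{sec:interval}, treats the second theorem of ABSS: under a random walk, a sufficiently impatient sender should be greedy. We prove it by writing down Lagrange multipliers. This also removes the parity condition on the initial distribution in their Corollary 1.

\subsection{Related Literature}

The model belongs to the dynamic branch of Bayesian persuasion \citep{KG11}, in which \citet{E17} and \citet{RSV17} study a sender who observes a Markov process. The model, the notions of Blackwell order preserving kernel and interval policy, and both theorems are due to ABSS.

The closest mathematics is in martingale optimal transport. The quantile window with a given mass and mean is the \emph{shadow} of an atom in the sense of \citet[Example 4.7]{BJ16}. \citet{BHN22} express shadows through convex hulls of potential functions. For binding constraints, the one-period comparison in our induction can also be deduced from their formula. \citet{NS18} develop shadows for monotone convex orders. We use none of these results.

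Comparing a convex function with its chord is the classical argument behind the cut criterion of \citet{KN63}. Convex functions serve as certificates of optimality in static persuasion in \citet{DM19}, and \citet{KSZ24} develop duality for persuasion with stopping. Section \ref{sec:walk} is a standard verification by multipliers and a Snell envelope; what is specific to it is the choice of multipliers.

\section{Model and Preliminaries}\label{sec:model}

The state is $\omega\in\{0,1\}$. In period $t$ the sender assigns probability $X_t$ to $\omega=1$. The process $\bX=(X_t)_{t=1,\ldots,T}$, with $T\le\infty$, is a Markov martingale in $[0,1]$ with mean $\pi$. Its transition from $t$ to $t+1$ is a kernel $\sigma_t$, where $\sigma_t(x)$ is a probability measure on $[0,1]$ with mean $x$. Receivers adopt when their belief is at least $l$, where $\pi<l<1$.

Adoption in period $t$ is worth $w_t$ to the sender, with $w_1\ge w_2\ge\cdots\ge0$. As in ABSS, $w_t$ is the mass of consumers who arrive from period $t$ on, so $w_t\to0$ when $T=\infty$. Example \ref{ex:tail} shows that this convention is needed.

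We write $\mu(f)=\int f\,d\mu$, $\sigma f(x)=\int f\,d\sigma(x)$, $\sigma\circ\mu=\int\sigma(x)\,d\mu(x)$, $f\vee g=\max\{f,g\}$, and $\Ex[Y;A]=\Ex[Y\mathbf 1_A]$.

\subsection{Persuasion as a stopping problem}

A policy is a randomized stopping rule $\tau$. If it has not stopped before period $t$, it stops, that is, recommends adoption, with a measurable probability $\tau_t(X_1,\ldots,X_t)$. We put $\tau=\infty$ if it never stops. The rule is \emph{incentive compatible} if
\begin{equation}\label{eq:ic}
\Ex[X_t-l;\ \tau=t]\ge0\qquad\text{for every }t.
\end{equation}
Its payoff is $\sum_t w_t\Pro(\tau=t)$, and $V^*$ is the supremum of the payoffs of incentive compatible rules.

Given the path of $\bX$, the probability of $\{\tau>t\}$ depends only on $X_1,\ldots,X_t$. Hence, for bounded measurable $f$ and $t<T$,
\begin{equation}\label{eq:markov}
\Ex[f(X_{t+1});\ \tau\ge t+1]=\Ex[\sigma_tf(X_t);\ \tau>t].
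\end{equation}
Taking $f(x)=x-l$, we see that if \eqref{eq:ic} holds in the periods before $t$, then
\begin{equation}\label{eq:deficit}
\Ex[X_t-l;\ \tau\ge t]\le\pi-l<0.
\end{equation}

\subsection{Blackwell order preserving kernels}

Write $\mu\preceq_B\nu$ if $\nu$ is a mean-preserving spread of $\mu$. By Jensen's inequality, this implies $\mu(f)\le\nu(f)$ for every convex $f:[0,1]\to\mathbb R$.

\begin{definition}
A kernel $\sigma$ is \emph{Blackwell order preserving} if $\mu\preceq_B\nu$ implies $\sigma\circ\mu\preceq_B\sigma\circ\nu$. The martingale $\bX$ is Blackwell order preserving if all its kernels can be chosen with this property.
\end{definition}

Let $\C$ be the set of nondecreasing convex functions from $[0,1]$ to $\mathbb R$. The hypothesis enters only through the following lemma, whose short proof is in the Appendix.

\begin{lemma}\label{lem:cone}
If $\sigma$ is Blackwell order preserving and $f\in\C$, then $\sigma f\in\C$.
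\end{lemma}

\subsection{Interval policies}

\begin{definition}\label{def:interval}
A rule $\tau$ is an \emph{interval rule} if for each $t$ there are $a_t\le b_t$ such that
\begin{itemize}
\item[(i)] $\tau_t=1$ when $X_t\in(a_t,b_t)$;
\item[(ii)] $\tau_t=0$ when $X_t\notin[a_t,b_t]$;
\item[(iii)] $\Ex[X_t-l;\ \tau=t]=0$.
\end{itemize}
\end{definition}

Condition (iii) says that a recommendation, whenever it has positive probability, induces the belief $l$. In particular, interval rules are incentive compatible.

\section{The Optimality of Interval Policies}\label{sec:interval}

\begin{theorem}[ABSS, Theorem 1]\label{thm:main}
For every Blackwell order preserving martingale $\bX$, the value $V^*$ is attained by an interval rule.
\end{theorem}

We obtain the theorem from a statement in which the weights do not appear.

\begin{proposition}\label{prop:main}
Let $\bX$ be Blackwell order preserving. Let $\rho_1,\rho_2,\ldots$ be incentive compatible rules such that $\beta_t=\lim_n\Pro(\rho_n=t)$ exists for every $t$. Then some interval rule $\tau$ satisfies $\Pro(\tau=t)=\beta_t$ for every $t$.
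\end{proposition}

For a constant sequence, this says that interval rules produce every attainable distribution of the adoption time. For a maximizing sequence, it gives the optimum.

The next example shows that Theorem \ref{thm:main} is false if the weights have a positive limit. It is not used in the proof.

\begin{example}\label{ex:tail}
Let $T=\infty$, $\pi=1/2$ and $l=3/4$. The sender learns $\omega$ at an independent date $N$ and learns nothing else. Here $\Pro(N=t)=2^{-t}$ for $t\ge2$, and $\Pro(N=\infty)=1/2$. Each kernel mixes no information with full information in fixed proportions, so it preserves the Blackwell order. Put $r_t=\Pro(N<\infty\mid N>t)$ and $w_t=1+r_t/4$. These weights decrease strictly to $1$.

The event $A=\{N<\infty,\ \omega=1\}$ has probability $1/4$. Its conditional probability is $0$, $r_t/2$, $1$ when $X_t=0$, $1/2$, $1$, respectively. These values lie on or above the increasing line through $(1/2,r_t/2)$ and $(1,1)$, whose value at $l$ is $(2+r_t)/4$. So \eqref{eq:ic} gives $\Pro(A,\tau=t)\ge\Pro(\tau=t)(2+r_t)/4$, and therefore
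\[
\sum_t(1+r_t/2)\,\Pro(\tau=t)\le1/2.
\]
Every payoff is thus strictly below $1/2$. On the other hand, the sender can wait until $t$ and pool the mass at $1$ with an equal mass at $1/2$. This earns $w_t\Pro(N\le t)$, which tends to $1/2$. No rule is optimal.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We build $\tau$ period by period. Suppose that it has been defined, with the required properties, in the periods before $t$, and that
\begin{equation}\label{eq:hyp}
\limsup_n\Ex[f(X_t);\ \rho_n\ge t]\le\Ex[f(X_t);\ \tau\ge t]\qquad\text{for all }f\in\C.
\end{equation}
For $t=1$ both sides equal $\Ex[f(X_1)]$. Put $\beta=\beta_t$ and $\mu=\Pro(X_t\in\cdot\,,\ \tau\ge t)$. The measure $\mu$ has mass $m=1-\sum_{s<t}\beta_s\ge\beta$, and its mean is below $l$ by \eqref{eq:deficit}.

Let $f\in\C$ and let $L$ be a nondecreasing affine function. Incentive compatibility gives $\Ex[L(X_t);\,\rho_n=t]\ge L(l)\Pro(\rho_n=t)$. Hence
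\[
\Ex[f(X_t);\ \rho_n>t]+L(l)\Pro(\rho_n=t)\le\Ex[(f\vee L)(X_t);\ \rho_n\ge t].
\]
Since $f\vee L\in\C$, hypothesis \eqref{eq:hyp} yields
\begin{equation}\label{eq:key}
\limsup_n\Ex[f(X_t);\ \rho_n>t]+\beta L(l)\le\mu(f\vee L).
\end{equation}
We use this inequality twice.

\medskip\noindent\emph{Step 1: the interval.}
If $\beta=0$, stop nowhere and put $\nu=0$ and $a=b=l$. Otherwise let $Q:[0,m]\to[0,1]$ be the quantile function of $\mu$, a nondecreasing map that sends Lebesgue measure to $\mu$. The function
\[
\varphi(s)=\int_s^{s+\beta}\bigl(Q(u)-l\bigr)\,du,\qquad 0\le s\le m-\beta,
\]
is continuous. We have $\varphi(0)\le0$, because $Q$ is nondecreasing and its average is below $l$. Inequality \eqref{eq:key} with $f=0$ and $L(x)=x-k$, where $k=Q(m-\beta)$, gives
\[
\beta(l-k)\le\int_0^m\bigl(Q(u)-k\bigr)^+du=\int_{m-\beta}^m\bigl(Q(u)-k\bigr)\,du,
\]
that is, $\varphi(m-\beta)\ge0$. So $\varphi(s)=0$ for some $s$.

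Put $a=Q(s)$ and $b=Q(s+\beta)$, and let $\nu\le\mu$ be the image under $Q$ of Lebesgue measure on $(s,s+\beta)$. Then $\nu$ has mass $\beta$ and mean $l$, it is carried by $[a,b]$, and $\mu-\nu$ has no mass in $(a,b)$. In period $t$, let $\tau$ stop surely on $(a,b)$, never outside $[a,b]$, and with probability $\nu(\{x\})/\mu(\{x\})$ at $x\in\{a,b\}$, where $0/0=0$. Then $\Pro(X_t\in\cdot\,,\ \tau=t)=\nu$. Thus Definition \ref{def:interval} holds in period $t$, and $\Pro(\tau=t)=\beta$.

\medskip\noindent\emph{Step 2: the chord.}
Given $f\in\C$, let $L$ be the line through $(a,f(a))$ and $(b,f(b))$. If $a=b$, then both equal $l\in(0,1)$, and we take a supporting line of $f$ at $l$. In either case $L$ is nondecreasing. By convexity, $f\vee L$ equals $L$ on $[a,b]$ and equals $f$ outside $(a,b)$. Therefore
\[
\mu(f\vee L)=\nu(L)+(\mu-\nu)(f)=\beta L(l)+\Ex[f(X_t);\ \tau>t].
\]
Substituting into \eqref{eq:key} and cancelling $\beta L(l)$, we get
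\[
\limsup_n\Ex[f(X_t);\ \rho_n>t]\le\Ex[f(X_t);\ \tau>t]\qquad\text{for all }f\in\C.
\]
If $t<T$, Lemma \ref{lem:cone} lets us apply this to $\sigma_tf$. By \eqref{eq:markov}, the result is \eqref{eq:hyp} for period $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take incentive compatible rules $\rho_n$ whose payoffs tend to $V^*$. Since $[0,1]^T$ is sequentially compact, we may assume that $\Pro(\rho_n=t)\to\beta_t$ for every $t$. Then $\sum_tw_t\beta_t=V^*$. This is clear for finite $T$. For $T=\infty$ it holds because the periods after $K$ contribute at most $w_{K+1}$ to any payoff, and $w_{K+1}\to0$. The interval rule of Proposition \ref{prop:main} therefore earns $V^*$.
\end{proof}

\section{Application to Random Walks}\label{sec:walk}

Let $\Gamma=\{z_j\}\subseteq[0,1]$ be an increasing grid, indexed by a finite or infinite interval of integers, with $z_0<l\le z_1$. The random walk kernel $\sigma$ fixes the lowest and highest grid points, if they exist. It moves every other $z_j$ to $z_{j-1}$ or $z_{j+1}$, with mean $z_j$. Put
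\[
D=\sup_{j\le0}\frac{l-z_{j-1}}{l-z_j},
\]
with $D=1$ if $z_0$ is the lowest point.

The \emph{greedy rule} stops at the highest beliefs in each period, as far down as \eqref{eq:ic} allows. Explicitly, let $\mu_t=\Pro(X_t\in\cdot\,,\ \tau\ge t)$, and let $c_t$ be the largest grid point $c$ with $\int_{[c,1]}(x-l)\,d\mu_t<0$. This point exists by \eqref{eq:deficit}, is at most $z_0$, and is an atom of $\mu_t$. The rule stops above $c_t$ and continues below $c_t$. At $c_t$ it stops with the probability that makes \eqref{eq:ic} an equality.

\begin{theorem}\label{thm:greedy}
Let $\bX$ be a random walk on $\Gamma$, where $X_1$ has any distribution on $\Gamma$ with mean below $l$. If $w_t=\delta^t$ with $0<\delta\le1/D$, then the greedy rule is optimal.
\end{theorem}

ABSS prove this for deterministic $X_1$ (their Theorem 2), and for $X_1$ carried by the even or by the odd grid points (their Corollary 1).

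\subsection{Proof of Theorem \ref{thm:greedy}}

We attach a price $\lambda_t$ to constraint \eqref{eq:ic}, chosen to make the sender indifferent at $c_t$. The bound on $\delta$ will ensure that she then prefers to stop above $c_t$ and to wait below it.

On the grid, a function $f$ is convex exactly when $\sigma f\ge f$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:walk}
If $f:\Gamma\to\mathbb R$ is convex, then so is $\sigma f$. If $f$ is also nondecreasing, or also nonincreasing, then so is $\sigma f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:greedy}]
Let $T$ be finite. Starting from $V_{T+1}=0$, define on $\Gamma$
\[
W_t=\delta\,\sigma V_{t+1},\quad
\lambda_t=\frac{1-W_t(c_t)}{l-c_t},\quad
L_t(x)=1+\lambda_t(x-l),\quad
V_t=W_t\vee L_t.
\]
The functions $W_t$ and $V_t$ are bounded, nonnegative and convex, and $W_t(c_t)=L_t(c_t)$. We claim that
\begin{equation}\label{eq:claim}
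\lambda_t\ge0,\qquad W_t\text{ is nondecreasing},\qquad W_t-L_t\text{ is nonincreasing}.
\end{equation}
This is clear for $t=T$. Assume it for $t+1$. Then $V_{t+1}$ is nondecreasing, and hence so is $W_t$ by Lemma \ref{lem:walk}. The function $G=V_{t+1}-L_{t+1}=(W_{t+1}-L_{t+1})^+$ is convex and nonincreasing, and it vanishes from $c_{t+1}$ on.

Let $d$ be the smaller of $z_0$ and the grid point just above $c_t$. The greedy rule continues only at beliefs up to $c_t$, and the walk moves one step at a time, so $c_{t+1}\le d$. Since $V_{t+1}$ is nondecreasing and $\lambda_{t+1}\le1/(l-c_{t+1})$,
\[
G(x)\le\lambda_{t+1}(c_{t+1}-x)^+\le\frac{(d-x)^+}{l-d}.
\]
If $c_t<z_0$, then $\sigma(c_t)$ has mean $c_t$ and no mass above $d$, so $\sigma G(c_t)\le(d-c_t)/(l-d)$. If $c_t=z_0$, then $\sigma G(c_t)\le(z_0-z_{-1})/(l-z_0)$, or $\sigma G(c_t)=0$ if $z_0$ is the lowest point. In all cases $\sigma G(c_t)\le D-1$. As $W_t=\delta L_{t+1}+\delta\,\sigma G$, we obtain
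\[
(\lambda_t-\delta\lambda_{t+1})(l-c_t)=1-\delta-\delta\,\sigma G(c_t)\ge1-\delta D\ge0.
\]
Hence $\lambda_t\ge\delta\lambda_{t+1}\ge0$. Moreover, $W_t-L_t=\delta\,\sigma G-(L_t-\delta L_{t+1})$ is nonincreasing by Lemma \ref{lem:walk}. This proves \eqref{eq:claim}.

For any incentive compatible rule $\rho$, \eqref{eq:ic} and \eqref{eq:markov} give
\begin{align*}
\Ex[V_t(X_t);\ \rho\ge t]&\ge\Ex[L_t(X_t);\ \rho=t]+\Ex[W_t(X_t);\ \rho>t]\\
&\ge\Pro(\rho=t)+\delta\,\Ex[V_{t+1}(X_{t+1});\ \rho\ge t+1],
\end{align*}
where the last term is zero for $t=T$. Multiplying by $\delta^t$ and summing shows that $\rho$ earns at most $\delta\,\Ex[V_1(X_1)]$. For the greedy rule both inequalities are equalities, because its constraints bind and, by \eqref{eq:claim}, $V_t=L_t$ for $x\ge c_t$ and $V_t=W_t$ for $x\le c_t$. So the greedy rule is optimal.

The greedy rule does not depend on the horizon. When $T=\infty$ it therefore maximizes every partial sum of the payoff, and hence the payoff itself.
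\end{proof}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $z=\alpha x+(1-\alpha)y$ with $\alpha\in[0,1]$. The point masses satisfy $\delta_z\preceq_B\alpha\delta_x+(1-\alpha)\delta_y$. Applying $\sigma$ and integrating $f$ gives $\sigma f(z)\le\alpha\,\sigma f(x)+(1-\alpha)\,\sigma f(y)$, so $\sigma f$ is convex. Since $\sigma(0)=\delta_0$, we have $\sigma f(x)\ge f(0)=\sigma f(0)$ for all $x$. A convex function on $[0,1]$ with its minimum at $0$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Applying $\sigma$ to $\sigma f\ge f$ gives $\sigma(\sigma f)\ge\sigma f$, so $\sigma f$ is convex. If $f$ is nondecreasing, then $\sigma f(z_j)\le f(z_{j+1})\le\sigma f(z_{j+1})$. If $f$ is nonincreasing, then $\sigma f(z_{j+1})\le f(z_j)\le\sigma f(z_j)$.
\end{proof}

\end{document}
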